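\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\qk{\mathbf{k}}
\def\ep{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits}

\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\newenvironment{proof}[1][Proof]{\trivlist\item[\hskip\labelsep{\it #1}:]}
 {\nopagebreak\hfill$\Box$\endtrivlist}

\begin{document}

\begin{center}
\rule{13cm}{1.5pt}\vspace{0.4cm}

{\Large\bf Flat tori in $\R^4$ from an arbitrary\\[0.2cm] periodic function}

\vspace{0.2cm}\rule{13cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of G\'alvez and Mira that $\R^4$
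contains a general family of flat tori with flat normal bundle and regular
Gauss map which are neither spherical nor products of curves. The tori are
given by one quaternionic formula, and every non-constant smooth periodic
function with values in $(0,\pi/2)$ produces them. Some are embedded and
arbitrarily close to a prescribed Clifford torus.
\end{abstract}

\section{Introduction}

Four is the lowest dimension of a Euclidean space that admits smooth flat
tori. Among the flat tori of $\R^4$, those with flat normal bundle have
received most attention, and two families of them are classical. The first
consists of the products $\gamma_1\times\gamma_2$ of closed regular curves
in orthogonal planes. The second consists of the flat tori in a $3$-sphere.
Bianchi \cite{Bia} obtained these by multiplying two curves of unit
quaternions, and they were classified by Kitagawa \cite{Kit} and Weiner
\cite{Wei1}. Borisenko \cite{Bor} conjectured that there are no others.

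G\'alvez and Mira \cite{GaMi} disproved the conjecture by constructing a
general family of counterexamples, all with regular Gauss map. To our
knowledge theirs is the only proof available. It begins by representing the
flat surfaces with flat normal bundle and regular Gauss map in terms of a
hyperbolic system. A solution of this system, taken from a Hopf torus with
rescaled angle function, is then used to perturb a given Hopf torus. Both
Hopf surfaces have to close up, and curves for which this happens are found
by a continuity argument on the space of closed curves in $\S^2$.

The present proof needs neither the representation theorem nor a special
choice of curve. In our notation, the two curves of Bianchi's product depend
on a scale parameter, and we need them to close at two scales $\lambda$ and
$\mu$. For a Hopf torus one of the curves is a great circle, and this forces
$\mu/\lambda$ to be rational. We use instead \emph{the same curve in both
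factors}. Then no relation between $\lambda$ and $\mu$ is required, and it is
enough to know that a fixed periodic equation has closed solutions at two
scales. This is always true, by the intermediate value theorem in the scale
parameter.

The paper is arranged in three steps. In Section 2 we introduce a moving
frame, and show that an immersion adapted to it is flat, has flat normal
bundle and regular Gauss map, and is not a product. In Section 3 we write
down such immersions and check that they are not spherical. In Section 4 we
close them into tori, which proves the theorem. We end with two supplements,
which give embedded examples and recover the perturbations of Hopf tori of
\cite{GaMi}.

Several ingredients come from earlier work, although all that we use is
proved here. The idea of perturbing a spherical torus by means of a rescaled
one is due to G\'alvez and Mira, and formula \eqref{f} is a quaternionic form
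of a special case of their representation. The frame is Bianchi's, and the
scale is the spectral parameter of Ferus and Pedit \cite{FePe}. Passing to a
surface with parallel tangent planes is the classical Combescure
transformation; see \cite{Ter}, and \cite{Mon} for the fact that it preserves
flatness of the tangent and normal bundles. The description of these surfaces
through a Gauss map that is a product of curves goes back to Enomoto
\cite{Eno} and Weiner \cite{Wei1,Wei2}. Finally, Lemma \ref{close} is a
version of the fact that a ball of suitable radius, rolled along a periodic
path, regains its orientation after several periods \cite{Mul,Var}.

\section{A moving frame and its Gauss map}

We identify $\R^4$ with the quaternions $\H$, and write $x=x^++x^-$ according
to the orthogonal splitting
$$\H=\H^+\oplus\H^-,\qquad \H^+={\rm span}\{1,\qk\},\qquad
\H^-={\rm span}\{\qi,\qj\}.$$
Multiplication by an element of $\H^-$, on either side, maps $\H^\pm$ into
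$\H^\mp$.

Given smooth functions $\omega,\theta:\R\to\R$, put
$$p(u)=\cos\omega(u)\,\qi+\sin\omega(u)\,\qj,\qquad
q(v)=\cos\theta(v)\,\qi+\sin\theta(v)\,\qj.$$
For $\lambda\in\R$, let $a_\lambda(u)$ and $b_\lambda(v)$ solve the linear
equations
\begin{equation}\label{ode}
a_\lambda'=\lambda\,a_\lambda\,p,\qquad b_\lambda'=\lambda\,b_\lambda\,q,
\qquad a_\lambda(0)=b_\lambda(0)=1.
\end{equation}
Since $p$ and $q$ are imaginary, these curves lie in $\S^3$, and their
conjugates satisfy $\bar a_\lambda'=-\lambda p\bar a_\lambda$ and
$\bar b_\lambda'=-\lambda q\bar b_\lambda$.

Fix $\lambda>0$ and consider, at each $(u,v)\in\R^2$, the rotation of $\R^4$
given by
$$\Phi(x)=a_\lambda(u)\,x\,\bar b_\lambda(v).$$
For any smooth map $x:\R^2\to\H$ we have
\begin{equation}\label{frame}
\Phi(x)_u=\Phi(x_u+\lambda px),\qquad \Phi(x)_v=\Phi(x_v-\lambda xq).
\end{equation}
The properties that concern us, apart from being non-spherical, can all be
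read off the tangent planes.

\begin{lem}\label{gauss}
Let $f:\R^2\to\R^4$ be an immersion whose tangent plane at every point is
$\Phi(\H^+)$. Then $f$ is flat, its normal bundle is flat, and its Gauss map
is regular. If $\omega$ is not constant, the image of $f$ is not contained in
a product of two regular curves lying in orthogonal planes.
\end{lem}

\begin{proof}
For constant $x\in\H^\pm$, the derivatives of $\Phi(x)$ lie in
$\Phi(\H^\mp)$, by \eqref{frame}. So $\Phi(1),\Phi(\qk)$ is a parallel
tangent frame and $\Phi(\qi),\Phi(\qj)$ is a parallel normal frame. Hence
both bundles are flat.

The usual identification of the Grassmannian of oriented $2$-planes with
$\S^2\times\S^2$ sends the plane with positive orthonormal basis $X,Y$ to
$(Y\bar X,\bar XY)$. With $X=\Phi(1)$ and $Y=\Phi(\qk)$, the Gauss map becomes
$(c(u),d(v))$, where $c=a_\lambda\qk\bar a_\lambda$ and
$d=b_\lambda\qk\bar b_\lambda$. From $p\qk=-\qk p$ and $p'=\omega'\qk p$ we get
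$$c'=2\lambda\,a_\lambda\,p\qk\,\bar a_\lambda,\qquad
c''=-4\lambda^2c+2\lambda\omega'\,a_\lambda\,p\,\bar a_\lambda .$$
Thus $c$ has speed $2\lambda$ and geodesic curvature $\omega'/(2\lambda)$.
Likewise $d$ has speed $2\lambda$, so the Gauss map is regular.

Suppose that the image of $f$ lies in
$\gamma_1\times\gamma_2\subset P\oplus P^\perp$. The projections of $f$ to $P$
and $P^\perp$ have rank at most one, because their images have no interior
points. So each tangent plane is spanned by unit vectors $X\in P$ and
$Y\in P^\perp$. Take an orthonormal basis $X_0,Y_0$ of $P$ and let
$\nu=Y_0\bar X_0$. This is a unit imaginary quaternion with $\nu X_0=Y_0$ and
$\nu Y_0=-X_0$, so $\nu P=P$. Therefore
$\langle Y\bar X,\nu\rangle=\langle Y,\nu X\rangle=0$. Hence $c$ lies in a
great circle, and $\omega'\equiv0$.
\end{proof}

\section{Construction of the immersions}

To find maps with these tangent planes, choose a second scale $\mu>0$ with
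$\mu\neq\lambda$, and let $r(u,v)=\bar a_\mu(u)\,b_\mu(v)$. Then $|r|=1$,
$r_u=-\mu pr$ and $r_v=\mu rq$. In components,
\begin{equation}\label{r}
r^\pm_u=-\mu\,p\,r^\mp,\qquad r^\pm_v=\mu\,r^\mp q.
\end{equation}
For $\ep\in\R$ we define
\begin{equation}\label{f}
f_\ep(u,v)=a_\lambda(u)\,\big(\qi+\ep(\lambda r^-+\mu r^+)\big)\,
\bar b_\lambda(v).
\end{equation}
By \eqref{r}, the map $x=\lambda r^-+\mu r^+$ satisfies
\begin{align*}
x_u+\lambda px&=p\,(-\lambda\mu r^+-\mu^2r^-+\lambda^2r^-+\lambda\mu r^+)
 =(\lambda^2-\mu^2)\,p\,r^-,\\
x_v-\lambda xq&=(\lambda\mu r^++\mu^2r^--\lambda^2r^--\lambda\mu r^+)\,q
 =-(\lambda^2-\mu^2)\,r^-q.
\end{align*}
Consequently, by \eqref{frame},
\begin{equation}\label{df}
(f_\ep)_u=\Phi(p\rho),\qquad (f_\ep)_v=-\Phi(\rho q),\qquad
\rho:=\lambda\qi+\ep(\lambda^2-\mu^2)\,r^-.
\end{equation}
Since $\rho\in\H^-$, both derivatives lie in $\Phi(\H^+)$. This leads to the
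following result.

\begin{pro}\label{imm}
Assume that $\omega$ is not constant, that $\omega$ and $\theta$ take values in
$[\delta,\pi/2-\delta]$ for some $\delta>0$, and that
\begin{equation}\label{eps}
0<|\ep|<\frac{\lambda\sin\delta}{|\lambda^2-\mu^2|}.
\end{equation}
Then $f_\ep$ is a flat immersion with flat normal bundle and regular Gauss
map. Its image is not contained in a product of curves, and no open piece of
it lies in an affine $3$-sphere.
\end{pro}

\begin{proof}
By \eqref{eps} we have $|\rho-\lambda\qi|<\lambda\sin\delta$. So $\rho\neq0$,
and $\rho=|\rho|(\cos\varphi\,\qi+\sin\varphi\,\qj)$ with $|\varphi|<\delta$.
Then
$$p\rho=-|\rho|\,e^{(\omega-\varphi)\qk},\qquad
\rho q=-|\rho|\,e^{(\varphi-\theta)\qk}.$$
These vectors make the angle $\omega+\theta-2\varphi\in(0,\pi)$. Hence $f_\ep$
is an immersion with tangent planes $\Phi(\H^+)$, and Lemma \ref{gauss}
applies.

Suppose that $|f_\ep-x_0|$ is constant on a non-empty connected open set $U$.
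There $f_\ep-x_0$ is a normal field with tangent derivatives, so it is
parallel. Thus it equals $\Phi(y)$ for a constant $y\in\H^-$. Comparing
\eqref{frame} with \eqref{df} gives $\rho=\lambda y$, so $r^-$ is constant on
$U$. Now \eqref{r} gives first $r^+=0$ and then $r^-=0$ on $U$, which
contradicts $|r|=1$.
\end{proof}

\section{The flat tori}

We now take $\theta=\omega$, so that $b_\lambda=a_\lambda$ for all $\lambda$.
The theorem of G\'alvez and Mira then holds in the following form.

\begin{teo}\label{main}
There is a general family of flat tori in $\R^4$, with flat normal bundle and
regular Gauss map, none of which is a product of curves or lies in an affine
$3$-sphere.

More precisely, let $\omega=\theta:\R\to(0,\pi/2)$ be any non-constant smooth
periodic function. There is a dense set $\Lambda\subset(0,\infty)$ such that
\eqref{f} defines such a torus for all distinct $\lambda,\mu\in\Lambda$ and all
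sufficiently small $\ep\neq0$.
\end{teo}

The only fact still missing concerns the first equation in \eqref{ode}.

\begin{lem}\label{close}
Let $\omega:\R\to(0,\pi/2)$ be smooth with period $T$. The set $\Lambda$ of
those $\lambda>0$ for which some positive integer multiple of $T$ is a period
of $a_\lambda$ is dense in $(0,\infty)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda,\mu\in\Lambda$, the curves $a_\lambda=b_\lambda$ and $a_\mu=b_\mu$
have a common period $L$. So $f_\ep$ descends to the torus $\R^2/(L\Z)^2$.
Being periodic, $\omega$ takes values in some $[\delta,\pi/2-\delta]$ with
$\delta>0$, and Proposition \ref{imm} gives all the stated properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{close}]
Uniqueness for \eqref{ode} gives $a_\lambda(u+T)=a_\lambda(T)\,a_\lambda(u)$.
Hence $\lambda\in\Lambda$ as soon as the unit quaternion $a_\lambda(T)$ has
finite order, that is, as soon as
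$$m(\lambda):=\Re a_\lambda(T)\in\cos(\pi\Q).$$
The function $m$ is real analytic, because \eqref{ode} depends linearly on
$\lambda$. Moreover $a_0(T)=1$, and
$$\frac{\partial}{\partial\lambda}\Big|_{\lambda=0}a_\lambda(T)
=\int_0^Tp(u)\,du\neq0,$$
since $\sin\omega>0$. So for small $\lambda\neq0$ we have $a_\lambda(T)\neq1$,
and therefore $m(\lambda)<1=m(0)$. It follows that $m$ is constant on no
interval. By the intermediate value theorem, every interval contains a point
where $m$ takes a value in $\cos(\pi\Q)$.
\end{proof}

\begin{remark}
The family really depends on an arbitrary function. Indeed, the Gauss map of
the torus is $(c(u),c(v))$, so its congruence class determines the curve $c$
up to congruence and reparametrization. As $c$ has constant speed $2\lambda$
and geodesic curvature $\omega'/(2\lambda)$, this determines $\omega$ up to
the changes $\omega(u)\mapsto\pm\omega(\alpha u+\beta)+\gamma$, with
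$\alpha,\beta,\gamma$ constant.
\end{remark}

The proof of the theorem is complete. We finish with two supplements, both
obtained by taking $\omega$ close to a constant.

Fix $\omega_0\in(0,\pi/2)$ and a non-constant smooth function $h$ with period
$T=\pi/2$, and let $\omega=\omega_0+sh$ for small $s$. The function
$m(\lambda,s)=\Re a_\lambda(\pi/2)$ is smooth, and
$m(\lambda,0)=\cos(\lambda\pi/2)$ has simple zeros at $1$ and $3$. By the
implicit function theorem, these continue to zeros $\lambda_1(s)$ and
$\lambda_3(s)$ of $m(\cdot,s)$ that are smooth in $s$. At either zero we have
$a_\lambda(\pi/2)^2=-1$, and so
\begin{equation}\label{anti}
a_\lambda(u+\pi)=-a_\lambda(u)\qquad\text{for }
\lambda=\lambda_1(s),\ \lambda_3(s).
\end{equation}
Put $p_0=\cos\omega_0\,\qi+\sin\omega_0\,\qj$ and
$p_1=\sin\omega_0\,\qi-\cos\omega_0\,\qj$. For $s=\ep=0$, $\lambda=1$ and
$\theta=\omega_0$, formula \eqref{f} reduces to
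\begin{equation}\label{cliff}
e^{up_0}\,\qi\,e^{-vp_0}=\cos\omega_0\;e^{(u-v)p_0}p_0
+\sin\omega_0\;e^{(u+v)p_0}p_1 .
\end{equation}
If $\Gamma$ is the lattice generated by $(\pi,\pi)$ and $(\pi,-\pi)$, this is
an embedding of $\R^2/\Gamma$ onto a Clifford torus
$\S^1(\cos\omega_0)\times\S^1(\sin\omega_0)$.

\begin{cor}
Every Clifford torus is a $C^\infty$ limit of embedded tori from the family
of Theorem {\rm\ref{main}}.
\end{cor}

\begin{proof}
Take $\theta=\omega$, $\lambda=\lambda_1(s)$ and $\mu=\lambda_3(s)$. By
\eqref{anti}, $f_\ep$ descends to $\R^2/\Gamma$. It depends smoothly on
$(s,\ep)$ and equals the embedding \eqref{cliff} at $(0,0)$. So it is an
embedding for all small $s,\ep\neq0$.
\end{proof}

For the second supplement we take $\theta\equiv\omega_0$. Then
$b_\lambda(v)=e^{\lambda vp_0}$, and
$f_0=a_\lambda(u)\,\qi\,e^{-\lambda vp_0}$ is a union of fibres of a Hopf
fibration. This is the situation of \cite[Section 4]{GaMi}, and the
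alternative used in the next proof is taken from there.

\begin{cor}
For every integer $n\geq2$ there are arbitrarily small $s>0$ such that, for
$\theta\equiv\omega_0$, $\lambda=\lambda_1(s)$ and $\mu=n\lambda$, the maps
$f_\ep$ are doubly periodic. Thus $f_0$ is a Hopf torus, as close as we wish
to the Clifford torus \eqref{cliff}, and its perturbations $f_\ep$, for small
$\ep\neq0$, are tori with the properties in Proposition {\rm\ref{imm}}.
\end{cor}

\begin{proof}
The function $s\mapsto m(n\lambda_1(s),s)$ is continuous and equals
$\cos(n\pi/2)$ at $s=0$. On any small interval $[0,s_0]$, either it is
constant or its range contains an interval. In both cases it takes a value in
$\cos(\pi\Q)$ at some $s\in(0,s_0]$. For this $s$, the curves $a_\lambda$ and
$a_\mu$ have a common period, by \eqref{anti} and the proof of Lemma
\ref{close}. The curves $b_\lambda$ and $b_\mu$ have the common period
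$2\pi/\lambda$.
\end{proof}

\end{document}
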